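\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Que}[Thm]{Question}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Prob{\mathbb P}
\def\EXP{\mathbb E}
\def\bS{\mathbf S}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\Card{{\rm Card}}

\title[Multiple Borel Cantelli Lemma without multiple mixing]{Multiple Borel Cantelli Lemma and MultiLog Law without multiple mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolgopyat, Fayad and Liu found a series test which tells whether, on infinitely many time scales, a typical orbit enters a shrinking ball $r$ times. Their test assumes $(2r+1)$-fold exponential mixing. We show that for a $C^{1+\alpha}$ diffeomorphism of a closed $d$-manifold preserving a smooth measure, exponential decay of pair correlations already gives the test for every $r$, both for hitting and for recurrence. The MultiLog Laws follow. If no Lyapunov exponent vanishes, decay at a rate $n^{-p}$ with $p>2+4/d$ is enough. We also prove the MultiLog Laws under polynomial multiple mixing, with no assumption on the exponents.
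\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The visits of a chaotic orbit to a small ball are expected to behave like independent rare events. Let $f$ be a diffeomorphism of a $d$-dimensional manifold preserving a smooth measure, and let
$$N^n_\rho(x,y)=\Card\{1\le k\le n:\ d(x,f^ky)<\rho\}.$$
Given a non-increasing sequence $\rho_n$, one asks whether $N^n_{\rho_n}\ge r$ for infinitely many $n$. If the points $f^ky$ were independent, this would happen exactly when the series
\begin{equation}\label{Sr}
\bS_r=\sum_{j\ge1}\left(2^j\rho_{2^j}^d\right)^r
\end{equation}
diverges. Let $d^{(r)}_n(x,y)$ be the $r$-th smallest of the numbers $d(x,f^ky)$, $1\le k\le n$. The series test yields the {\it MultiLog Law}
\begin{equation}\label{ML}
\limsup_{n\to\infty}\frac{|\ln d_n^{(r)}(x,y)|-\frac1d\ln n}{\ln\ln n}=\frac1{rd}.
\end{equation}
Dolgopyat, Fayad and Liu \cite{DFL} proved the test and \eqref{ML} for hitting (typical $x$ and $y$) under $2r$-fold exponential mixing, and for recurrence (typical $x=y$) under $(2r+1)$-fold exponential mixing. They left open whether weaker mixing would do. In this paper we weaken both the order and the rate.

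\medskip
\noindent{\sc Pair correlations suffice.} Our main result is that ordinary, $2$-fold, exponential mixing implies the series test and \eqref{ML} for all $r$. Until now this was available only under an additional exponential tail condition on Pesin sets, by combining \cite{DFL} with a recent theorem of Maldonado and O'Hare \cite{MO}.

We do not derive a rate of multiple mixing. We prove instead that several visits are independent up to a constant factor, provided the orbit passes through a fixed Pesin set between them. The measure of the points which stay away from this set for a time $m$ may tend to zero very slowly. However, if an excursion from the Pesin set is much shorter than $n$, it rarely contains two visits, and a given orbit makes no excursion much longer than $n$ before time $n$. So an excursion matters only on time scales close to its own length. This makes the errors summable over dyadic scales without any tail estimate.

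\medskip
\noindent{\sc Polynomial rates.} If the measure has no zero Lyapunov exponent, the same conclusions hold when pair correlations decay like $n^{-p}$ with $p>2+4/d$. This threshold does not depend on $r$. If nothing is known about the exponents, we still obtain \eqref{ML} from $(2r+1)$-fold mixing at a sufficiently fast polynomial rate.

\smallskip
The paper is organized as follows. Section \ref{ScRes} contains the statements and a bound on short returns. Quasi-independence on Pesin sets is established in Section \ref{ScQI}, and the main theorem is deduced from it in Section \ref{ScProof}. Section \ref{ScPoly} treats polynomial multiple mixing. Earlier work is discussed in the notes closing the sections. A volume lemma is proved in Appendix \ref{App}.

\section{Multiple Borel Cantelli Lemma from pair correlations.}\label{ScRes}

\subsection{The results.} Throughout, $M$ is a closed Riemannian manifold of dimension $d$, and $f$ is a $C^{1+\alpha}$ diffeomorphism of $M$, $0<\alpha\le1$. It preserves a probability measure $\mu$ whose density is bounded away from $0$ and $\infty$. Write $\|A\|=\sup|A|+{\rm Lip}(A)$. Pair correlations decay at the rate $\Theta$ if for all Lipschitz $A,A'$ and all $n\ge1$
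\begin{equation}\label{Mix}
\left|\int A\cdot(A'\circ f^n)\,d\mu-\int A\,d\mu\int A'd\mu\right|\le\Theta(n)\|A\|\|A'\|.
\end{equation}
We consider two alternative assumptions.
\begin{itemize}
\item[(E)] \eqref{Mix} holds with $\Theta(n)=Ce^{-\kappa n}$ for some $\kappa>0$.
\item[(P)] \eqref{Mix} holds with $\Theta(n)=Cn^{-p}$ for some $p>2+4/d$, and $\mu$ has no zero Lyapunov exponent.
\end{itemize}

\begin{Thm}\label{Main}
Assume {\rm (E)} or {\rm (P)}. There is a set $\cG$ with $\mu(\cG)=1$ such that the following holds for every $x\in\cG$, every $r\ge1$ and every non-increasing sequence $\rho_n>0$.

(a) If $\bS_r<\infty$, then for a.e. $y$ we have $N^n_{\rho_n}(x,y)<r$ and $N^n_{\rho_n}(y,y)<r$ for all large $n$.

(b) If $\bS_r=\infty$, then for a.e. $y$ each of the inequalities $N^n_{\rho_n}(x,y)\ge r$ and $N^n_{\rho_n}(y,y)\ge r$ holds for infinitely many $n$.
\end{Thm}

For $\rho_n=n^{-1/d}(\ln n)^{-s}$ we have $\bS_r=\infty$ if and only if $s\le\frac1{rd}$. Hence we get

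\begin{Cor}
Assume {\rm (E)} or {\rm (P)}. Then for all $r\ge1$ the law \eqref{ML} holds for a.e. pair $(x,y)$, and for a.e. $x$ with $y=x$.
\end{Cor}

We call $f$ {\it $(2r+1)$-fold mixing with exponent $p$} if
$$\left|\int\prod_{i=0}^{2r}A_i\circ f^{k_i}\,d\mu-\prod_{i=0}^{2r}\int A_i\,d\mu\right|\le Cm^{-p}\prod_{i=0}^{2r}\|A_i\|\quad\text{whenever all } k_{i+1}-k_i\ge m\geq 1.$$

\begin{Thm}\label{ThPoly}
There is $p_0=p_0(r,d)$ such that if $f$ is $(2r+1)$-fold mixing with exponent $p_0$, then \eqref{ML} holds for a.e. pair $(x,y)$, and for a.e. $x$ with $y=x$.
\end{Thm}

We do not claim that $2+4/d$ is the optimal threshold in (P), and we leave the following question open.

\begin{Que}
Does Theorem \ref{Main} hold if pair correlations decay faster than every power, but some Lyapunov exponents vanish?
\end{Que}

\subsection{Short returns.} Balls are open, $S^\delta$ is the open $\delta$-neighborhood of $S$, and $L\ge2$ is a Lipschitz constant for $f^{\pm1}$. We set $\tau_B(y)=\min\{k\ge1:f^ky\in B\}$. The constants implied by $\lesssim$ and $\asymp$ may depend on the system, on $r$ and on the choices made in \S\ref{SSGood}, but not on points, times or radii. A constant depending only on $M,\mu,r$ is called {\it geometric}.

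For $\rho\le1$ and Borel $S$ we have, with geometric constants,
\begin{equation}\label{Av}
\mu(B(x,\rho))\asymp\rho^d,\qquad\int\mu(S\cap B(x,\rho))\,d\mu(x)\asymp\rho^d\mu(S).
\end{equation}
Applying \eqref{Mix} to functions of the form $(1-d(\cdot,S)/\delta)_+$ we get, for $\delta,\rho\le1$,
\begin{align}
\mu(S_1\cap f^{-k}S_2)&\le\mu(S_1^\delta)\mu(S_2^{\rho})+4\Theta(k)/(\delta\rho),\label{MixUp}\\
\mu(S_1^\delta\cap f^{-k}S_2^{\rho})&\ge\mu(S_1)\mu(S_2)-4\Theta(k)/(\delta\rho).\label{MixLow}
\end{align}

\begin{Lem}\label{Short}
Suppose that $\Theta(n)\lesssim n^{-p}$ with $p>2+4/d$, and let $p'=\frac{pd}{d+2}>2$. Then for $\rho\le1/2$ and $k,m\ge1$:

(a) $\mu\{y:d(y,f^ky)<\rho\}\lesssim\rho^d+k^{-p'}$.

(b) $\mu\{y:d(y,f^ky)<\rho\text{ for some }1\le k\le m\}\lesssim m\rho^d+|\ln\rho|^{1-p'}$.

(c) There are functions $\zeta_i\ge0$ with $\sum_i\zeta_i<\infty$ a.e., such that for $B=B(x,\rho)$ with $2^{-i-1}<\rho\le2^{-i}$,
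$$\mu(B\cap\{\tau_B\le m\})\lesssim\rho^d\left(m\rho^d+\zeta_i(x)\right).$$
\end{Lem}

\begin{proof}
(a) Take a maximal $\rho$-separated set $\{x_i\}$ and $\rho^{-1}$-Lipschitz functions $\phi_i$ with $1_{B(x_i,2\rho)}\le\phi_i\le1_{B(x_i,3\rho)}$. The measure in question is at most $\sum_i\int\phi_i\cdot(\phi_i\circ f^k)d\mu$. The supports have bounded overlap, so $\|\sum_i\pm\phi_i\|\lesssim1/\rho$. Apply \eqref{Mix} to $A=A'=\sum_i\pm\phi_i$ and average over the signs. The off-diagonal terms cancel, and we get the bound $C(\rho^d+\rho^{-2}k^{-p})$, valid for all $\rho\le 1$. By monotonicity we may replace $\rho$ by $\max(\rho,k^{-p/(d+2)})$, which gives (a).

(b) We may assume that $\rho$ is small. Let $k_0=\lfloor|\ln\rho|/(8\ln L)\rfloor$. Every $k\le k_0$ has a multiple $k'\in(k_0,2k_0]$, and $d(y,f^ky)<\rho$ implies $d(y,f^{k'}y)\le2k_0L^{2k_0}\rho<\sqrt\rho$. Now sum (a) with radius $\sqrt\rho$ over $(k_0,2k_0]$, and with radius $\rho$ over $(k_0,m]$.

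(c) Let $\nu=\frac{d+3}{p-1}<d$, and let $S_i$ be the set in (b) for the radius $2^{1-i}$ and $m=2^{i\nu}$. Then $\sum_i\mu(S_i)<\infty$. Put $\zeta_i(x)=2^{id}\mu(S_i\cap B(x,2^{-i}))+2^{-i}$. By \eqref{Av}, $\sum_i\zeta_i$ is integrable. The points of $B$ with $\tau_B\le2^{i\nu}$ lie in $S_i$. By \eqref{MixUp} the remaining ones contribute at most
$$C\sum_{2^{i\nu}<k\le m}(\rho^{2d}+\rho^{-2}k^{-p})\lesssim m\rho^{2d}+\rho^{d+1}.\qedhere$$
\end{proof}

\subsection{Notes.} The series test goes back to Mori \cite{Mo} in the independent case, and to Aaronson and Nakada \cite{AN} for processes with strong mixing properties. Theorem \ref{Main} should be compared with Corollary 3.8 and Theorem 4.4 of \cite{DFL}. That corollary also allows targets other than balls, which we do not consider. The restriction to almost every $x$ is necessary by \cite[Theorem 4.6]{DFL}. Liu \cite{Liu} extended \cite{DFL} to dispersing billiards and piecewise expanding maps, still using a form of $(2r+1)$-fold exponential mixing.

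For $r=1$, the leading term $\frac1d\ln n$ was obtained from superpolynomial decay of pair correlations in \cite{Ga,Sa}, and \eqref{ML} was obtained for hitting in a class of partially hyperbolic systems in \cite{Do}. Lemma \ref{Short} is a version of \cite[Lemma 4.13]{DFL}, from which we take the passage to a multiple of the return time; see also \cite{Co}.

\section{Quasi-independence on Pesin sets.}\label{ScQI}

\subsection{Good points, good leaves.}\label{SSGood}
In Sections \ref{ScQI} and \ref{ScProof} we fix $r$ and one of the assumptions (E), (P). The measure $\mu$ is mixing, hence ergodic. Let $u$ be the number of its positive Lyapunov exponents, with multiplicity. The exponents add up to zero, because the Jacobians of $f^n$, $n\in\mathbb Z$, are uniformly bounded. Under (E) there is a positive exponent by \cite[Proposition 1.3]{DKR}, which asserts this for every non-atomic exponentially mixing measure of a $C^{1+\alpha}$ diffeomorphism. So $1\le u<d$ in both cases.

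Choose $\gamma>0$ such that every nonzero exponent has modulus at least $4\gamma$. Under (E) we also require
\begin{equation}\label{Gamma}
6(r+1)(d+1)\gamma\le\kappa.
\end{equation}
Let $\eps=\alpha\gamma/10$. Equip $\R^d=\R^u\times\R^{d-u}$ with the norm $|v|=\max(|v^u|,|v^c|)$. We use the Oseledets--Pesin reduction theorem in the following form (see \cite[\S S.2]{KM} or \cite[Theorem 5.6.1]{BP}). On an invariant set of full measure there are a measurable function $\ell\ge1$ and measurable linear isomorphisms $C_y:\R^d\to T_yM$ such that
\begin{equation}\label{Pesin}
\begin{gathered}
\|C_y\|\le1,\qquad\|C_y^{-1}\|\le\ell(y),\qquad\ell(f^{\pm1}y)\le e^\eps\ell(y),\\
C_{fy}^{-1}\,D_yf\,C_y=A^u_y\oplus A^c_y,\qquad\|(A_y^u)^{-1}\|\le e^{-3\gamma},\qquad\|A^c_y\|\le e^\eps.
\end{gathered}
\end{equation}
Under (P) we have moreover $\|A_y^c\|\le e^{-3\gamma}$. Put $\Psi_y=\exp_y\circ\, C_y$.

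Let $\beta<1/300$ be a small positive geometric constant. It will be restricted further in \S\ref{SSLow} and \S\ref{SSDiv}. By Lusin's theorem there are compact sets $P$, of measure arbitrarily close to $1$, on which $C_y$ is continuous and $\ell$ is bounded by some $\ell_0$. By the maximal ergodic inequality we can fix such a $P$ so that the set
$$P_*=\{y:\ \Card\{t:|t|\le n,\ f^ty\notin P\}\le\beta n\text{ for all }n\ge1\}\subset P$$
has measure at least $1-\beta$. Define
$$P_T=P\cap f^{-T}P,\qquad h(y)=\min\{|t|:f^ty\in P_*\}.$$
The function $h$ is finite a.e., and $h(f^ky)\le h(y)+|k|$.

\begin{Def}
Fix a small $R>0$. A {\rm leaf at $q\in P$} is a set $W=\Psi_q(\Gamma\cap\{|v|<R\})$, where $\Gamma$ is the graph of a $C^1$ map $\varphi:\R^u\to\R^{d-u}$ with $\|D\varphi\|\le1/2$. If $\varphi\equiv b$, we call the leaf {\rm flat} and denote it by $W_b$. We write $|S|_W$ for the $u$-dimensional volume of $S\cap W$, and set $\mathbf v(S)=\sup_W|S|_W$, the supremum being over all leaves.
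\end{Def}

The charts $\Psi_q$, $q\in P$, are uniformly bi-Lipschitz. Therefore a leaf can be covered by $O(\delta^{-u})$ balls of radius $\delta\le1$, and always $|B(z,\delta)|_W\lesssim\delta^u$. If $W$ is a leaf at $q$, then
\begin{equation}\label{LeafLow}
d(q,W)\le\delta\le R/(10\ell_0)\quad\Longrightarrow\quad|B(q,2\delta)|_W\gtrsim\delta^u.
\end{equation}
By Fubini's theorem, $\mu(S)\asymp\int|S|_{W_b}db$ for $S\subset\Psi_q\{|v|<R\}$. Covering $P$ by finitely many charts, we get
\begin{equation}\label{MuV}
\mu(S)\lesssim\mathbf v(S)\lesssim1\qquad\text{for Borel }S\subset P.
\end{equation}

Given $T$, consider the weights $(w_s)_{0\le s\le T}$ defined by
$$w_s=e^{-\gamma(T-s)}\quad\text{(type I)},\qquad w_s=e^{-\gamma\min(s,T-s)}\quad\text{(type II)}.$$
Type II is allowed only under (P). The {\it standard} weight is type I under (E) and type II under (P). A weight defines a metric $\Delta_T(y,z)=\max_{0\le s\le T}d(f^sy,f^sz)/w_s$, whose balls we denote by $B_T(z,\theta)$. The next lemma is proved in Appendix \ref{App}.

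\begin{Lem}\label{Vol}
Let $K=5\ell_0$. If $R$ is small enough, there are $0<\theta_0\le R/(10\ell_0)$ and $T_0$ with the following property. Let $T\ge T_0$, $\theta\le\theta_0$, $z\in P_T$, and let $w$ be an allowed weight. Put $z'=f^Tz$ and $J(z)=\prod_{s=0}^{T-1}|\det A^u_{f^sz}|$. For every leaf $W$ at a point $q$ with $d(q,z)\le R$ there is a leaf $W'$ at $z'$ such that:

(a) $f^T$ maps $W\cap B_T(z,\theta)$ into $W'\cap B(z',\theta)$, with Jacobian $\asymp J(z)$.

(b) If $d(q,z)\le\theta_0$ and $d(z,W)\le\delta w_0$ with $\delta\le\theta/K$, then $d(z',W')\le K\delta$, and the image in (a) contains $W'\cap B(z',\theta/K)$.

\noindent Moreover,

(c) $\mu(B_T(z,\theta))\asymp\theta^dw_0^{d-u}/J(z)$.
\end{Lem}

\subsection{The upper bound.}

\begin{Prop}\label{Up}
Let $l\le2r+1$. Let $k_1<\dots<k_l$ and $m_1,\dots,m_l\ge T_0$ be integers with $k_{i+1}-k_i\ge2(m_i+m_{i+1})$. Let $B_i$ be balls of radii $\varrho_i\in[e^{-\gamma m_i},1]$. Then
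$$\mu\{y:\ f^{k_i}y\in B_i\text{ and }h(f^{k_i}y)\le100m_i\text{ for all }i\}\lesssim\prod_{i=1}^l\varrho_i^d.$$
\end{Prop}

We first treat a single visit.

\begin{Lem}\label{Step}
Let $T_0\le m\le k$ and $m\le T-k\le2m$. If $e^{-\gamma m}\le\rho\le1$ and $E\subset P_T\cap f^{-k}B(x,\rho)$ is Borel, then $\mathbf v(E)\lesssim\rho^d\,\mathbf v(f^TE)$.
\end{Lem}

\begin{proof}
Use the standard weight and put $\delta=\theta_0w_0$. We claim that for all $q\in M$
\begin{equation}\label{Box}
\mu\left(B(q,2\delta)\cap f^{-k}B(x,2\rho)\right)\lesssim\delta^d\rho^d.
\end{equation}
Under (P) this is trivial, as $\delta=\theta_0$. Under (E) we have $\delta\gtrsim e^{-3\gamma k}$, because $T\le3k$, and $\rho\ge e^{-\gamma k}$. So $\Theta(k)\lesssim(\delta\rho)^{d+1}$ by \eqref{Gamma}, and \eqref{Box} follows from \eqref{MixUp}.

Let $W$ be a leaf and let $Z$ be a maximal $\theta_0$-separated subset of $E\cap W\cap B(q,\delta)$ for the metric $\Delta_T$. By Lemma \ref{Vol}(a),
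$$|E\cap B(q,\delta)|_W\le\sum_{z\in Z}|E\cap B_T(z,\theta_0)|_W\lesssim\mathbf v(f^TE)\sum_{z\in Z}J(z)^{-1}.$$
The balls $B_T(z,\theta_0/2)$, $z\in Z$, are disjoint. Since $w_k\le e^{-\gamma m}\le\rho$, they lie in the set appearing in \eqref{Box}. Thus Lemma \ref{Vol}(c) gives $\sum_ZJ(z)^{-1}\lesssim\delta^u\rho^d$. It remains to cover $W$ by $O(\delta^{-u})$ balls $B(q,\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Up}]
If $h(z)\le100m$, then $f^tz\notin P$ for at most $102\beta m\le m/2$ of the times $|t|\le2m$. Choose integers
$$t_0\in[k_1-2m_1,k_1-m_1),\qquad t_i\in(k_i+m_i,k_i+2m_i]\quad(1\le i\le l)$$
independently and uniformly. For each $y$ in the set to be estimated, all the points $f^{t_i}y$ lie in $P$ with probability at least $2^{-l-1}$. So it suffices to bound, for fixed $t_0,\dots,t_l$, the measure of
$$E=\bigcap_{i=0}^lf^{-t_i}P\cap\bigcap_{i=1}^lf^{-k_i}B_i.$$
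Lemma \ref{Step} with $T=t_i-t_{i-1}$, $k=k_i-t_{i-1}$ and $m=m_i$ gives $\mathbf v(f^{t_{i-1}}E)\lesssim\varrho_i^d\,\mathbf v(f^{t_i}E)$. Combine these inequalities and apply \eqref{MuV} to $f^{t_0}E$ and $f^{t_l}E$.
\end{proof}

\subsection{The lower bound.}\label{SSLow}
Let $I$ be the set of integers in $[T/3,2T/3]$, and
$$\cD(x,\rho,T)=\{y:\text{ for each }1\le l\le r\text{ there is }k\in I\text{ with }f^{lT+k}y\in B(x,\rho)\}.$$
We call $x$ {\it $(\rho,T)$-good} if $B=B(x,\rho)$ satisfies $\mu(B\cap P_*\cap\{\tau_B>T\})\ge(1-\beta)\mu(B)$.

\begin{Prop}\label{Low}
Let $T$ be large and $(\ln T)^{-3}\le T\rho^d\le1$. Let $x$ be $(\rho,T)$-good and $B=B(x,\rho)$. There is a set $U$ with $\mu(U)\le\frac1{10}$ and $\mu(U\cap B)\le\frac1{10}\mu(B)$ such that for every Borel $S\subset P_T\setminus U$
$$\mu\left(S^{\exp(-\gamma T)}\cap\cD(x,2\rho,T)\right)\gtrsim(T\rho^d)^r\mu(S).$$
\end{Prop}

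\begin{proof}
Let $\lambda=T\rho^d$. In Steps 1--3 we use the standard weight. Set
$$K_i=2(3K^2)^{r+1-i},\qquad\delta_i=\frac{\theta_0}{2KK_1}\left(\frac{w_0}{2K}\right)^{r+1-i},\qquad1\le i\le r+1.$$

{\it Step 1. One visit.} Let $\omega=\sum_{k\in I}1_B\circ f^k$ and $V=P_T\cap\{\omega\ge1\}$. Put $B'=B\cap P_*\cap\{\tau_B>T\}$. The sets $f^{-k}B'$, $k\in I$, are disjoint. For $z\in B'$ we have $f^{-k}z\in P_T$ for all but $\beta T$ values of $k\in I$. Hence $\mu(V)\ge(|I|-\beta T)(1-\beta)\mu(B)$, and
\begin{equation}\label{Loss}
\int(\omega-1_V)\,d\mu\le2\beta T\mu(B).
\end{equation}
Uniformly in $k\ge T/3$ we have $\Theta(k)=o((\delta_1\rho)^{d+1})$ as $T\to\infty$. Under (E) this follows from \eqref{Gamma}. Under (P) it holds because $\delta_1$ is a constant and $p>1+1/d$. By \eqref{MixUp} and \eqref{MixLow} there are geometric constants $c_1,C_1>0$ such that for large $T$, all $k\ge T/3$, all $i$, all $q\in M$ and all Borel $O$,
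\begin{equation}\label{Two}
\mu(B(q,\delta_i/2)\cap f^{-k}B)\ge8c_1\delta_i^d\rho^d,\qquad\mu(B\cap f^{-k}O)\le C_1\rho^d\left(\mu(O^{\delta_i/2})+\beta\right).
\end{equation}

{\it Step 2. The exceptional sets.} Let $O_{r+1}=\emptyset$ and, for $i=r,\dots,1$,
$$V_i=V\setminus f^{-T}O_{i+1},\qquad O_i=\{q\in M:\ \mu(B(q,\delta_i)\cap V_i)<c_1\lambda\delta_i^d\}.$$
Put $a_i=\mu(O_i^{\delta_i/2})$. If $q\in O_i^{\delta_i/2}$, then $\mu(B(q,\delta_i/2)\cap V_i)<c_1\lambda\delta_i^d$. Since $|I|\ge T/4$, the first inequality in \eqref{Two} then gives
$$\int_{B(q,\delta_i/2)}(\omega-1_{V_i})\,d\mu\ge c_1\lambda\delta_i^d.$$
The integrand is non-negative. Integrate over $q\in O_i^{\delta_i/2}$, and use \eqref{Loss} and the second inequality in \eqref{Two}. With geometric constants $C,C'$ we obtain
$$\lambda a_i\le C\int(\omega-1_V)\,d\mu+C\int_{f^{-T}O_{i+1}}\omega\,d\mu\le C'\lambda(\beta+a_{i+1}).$$
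So $a_1$ is at most a geometric multiple of $\beta$. Let $U=f^{-T}O_1$. By \eqref{Two}, both required bounds on $U$ hold if the geometric constant $\beta$ is small enough.

{\it Step 3. Concatenation of visits.} Let $F_{r+1}=M$. For $i\le r$ let $F_i$ be the set of $y\in f^{-T}F_{i+1}$ such that $f^ky\in B(x,2\rho)$ for some $k\in I$. Thus $f^{-T}F_1=\cD(x,2\rho,T)$. We claim that if $W$ is a leaf at $q\in P\setminus O_i$ and $d(q,W)\le\delta_i$, then
\begin{equation}\label{Ind}
|F_i\cap B(q,K_i\delta_i)|_W\gtrsim\lambda^{r+1-i}\delta_i^u.
\end{equation}
For $i=r+1$ this is \eqref{LeafLow}. Assume it for $i+1$. Let $\theta=KK_{i+1}\delta_{i+1}\le\theta_0/2$, and let $Z$ be a maximal $2\theta$-separated subset of $B(q,\delta_i)\cap V_i$ for $\Delta_T$. Since $q\notin O_i$, Lemma \ref{Vol}(c) gives
\begin{equation}\label{SumJ}
\lambda\delta_i^d\lesssim\sum_{z\in Z}\mu(B_T(z,2\theta))\lesssim\delta_{i+1}^u\delta_i^{d-u}\sum_{z\in Z}J(z)^{-1}.
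\end{equation}
Let $z\in Z$. Then $d(z,W)\le2\delta_i=w_0\delta_{i+1}/K$. By Lemma \ref{Vol}(b), $f^T(W\cap B_T(z,\theta))$ contains $W'\cap B(z',K_{i+1}\delta_{i+1})$, where $W'$ is a leaf at $z'=f^Tz\in P\setminus O_{i+1}$ and $d(z',W')\le\delta_{i+1}$. For $k\in I$ we have $w_k\le e^{-\gamma T/3}\le\rho$. As $z\in V$, it follows that $B_T(z,\theta)\cap f^{-T}F_{i+1}\subset F_i$. By the inductive hypothesis and Lemma \ref{Vol}(a),
$$|F_i\cap B_T(z,\theta)|_W\gtrsim\lambda^{r-i}\delta_{i+1}^uJ(z)^{-1}.$$
The balls $B_T(z,\theta)$ are disjoint, and they lie in $B(q,\delta_i+\theta w_0)\subset B(q,K_i\delta_i)$. Summing over $Z$ and using \eqref{SumJ} proves \eqref{Ind}.

{\it Step 4. The initial segment.} Now let $w$ be the weight of type I, keeping the numbers $\delta_i$ unchanged. Let $\theta=KK_1\delta_1$ and let $Z$ be a maximal $2\theta$-separated subset of $S$ for $\Delta_T$. For $z\in Z$ we have $f^Tz\in P\setminus O_1$. Lemma \ref{Vol}(a),(b) and \eqref{Ind} show that every flat leaf $W_b$ at $z$ with $|b|\le w_0\delta_1/K$ satisfies $|B_T(z,\theta)\cap f^{-T}F_1|_{W_b}\gtrsim\lambda^r\delta_1^u/J(z)$. Integrating over $b$ and using Lemma \ref{Vol}(c), we get
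$$\mu(B_T(z,\theta)\cap f^{-T}F_1)\gtrsim\lambda^r\mu(B_T(z,2\theta)).$$
The balls on the left are disjoint and lie in $S^{\exp(-\gamma T)}$. Those on the right cover $S$. Summing over $Z$ completes the proof.
\end{proof}

\subsection{Notes.} The idea of thickening a piece of unstable leaf by an exponentially small amount, so that exponential mixing beats the subexponential growth in the zero exponent directions, is taken from Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR}. They prove that exponential mixing implies the Bernoulli property, and ask whether it implies exponential mixing of all orders. Maldonado and O'Hare \cite{MO} prove the latter implication assuming exponential Pesin tails. Iterating an estimate on leaves to handle several times goes back to \cite[Theorem 2]{Do}. Lemma \ref{Vol} is a nonuniform variant of the volume lemma of Bowen and Ruelle \cite{BR}.

\section{Proof of Theorem \ref{Main}.}\label{ScProof}

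In \S\ref{SSHit} and \S\ref{SSDiv} we find full measure sets of points $x$ which depend on $r$ but not on $\{\rho_n\}$. The set $\cG$ is the intersection of these sets over all $r$.

\subsection{Convergent case. Hitting.}\label{SSHit}
Suppose that $\bS_r<\infty$. Define
$$\varrho_j=\max\left(\rho_{2^{j-1}},(2^{-j}j^{-2})^{1/d}\right),\qquad\lambda_j=2^j\varrho_j^d,\qquad m_j=\lceil2^j\lambda_j^r\rceil.$$
Then $\sum_j\lambda_j^r<\infty$ and $\lambda_j\ge j^{-2}$. We only consider $j$ so large that $\lambda_j\le1$, $m_j\ge T_0$ and $\varrho_j\ge e^{-\gamma m_j}$. For $s\ge1$ let
$$H_s=\{2^{s-1}<h\le2^s\},\qquad\cJ_s=\{j:\ m_j<2^s\le2^{j+1}\},\qquad\Lambda_s=\sum_{j\in\cJ_s}\lambda_j.$$
The sets $H_s$ are disjoint, so $\sum_s\mu(H_s)\le1$. This is all we use about the tail of $h$. If $j\in\cJ_s$, then $j\ge s-1$ and $\lambda_j^r\le2^{s-j}$, so $\lambda_j\le\lambda_j^{1/2}2^{(s-j)/2r}$. By H\"older's inequality,
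\begin{equation}\label{Lam}
\sum_s\Lambda_s^{2r}\lesssim\sum_s\sum_{j\ge s-1}\lambda_j^r\,2^{(s-j)/2r}<\infty.
\end{equation}

Let $g_s(x)=\sup_\rho\mu(H_s\cap B(x,\rho))/\mu(B(x,\rho))$ and $r^*=\frac{2r}{2r-1}>1$. The Hardy--Littlewood maximal inequality gives $\int g_s^{r^*}d\mu\lesssim\mu(H_s)$. Hence almost every $x$ satisfies
\begin{equation}\label{GoodX}
\sum_sg_s(x)^{r^*}<\infty,\qquad\sum_i\zeta_i(x)<\infty.
\end{equation}
Fix such an $x$ and let $B_j=B(x,\varrho_j)$. Suppose that $h(y)\le2^j$ and $N^n_{\rho_n}(x,y)\ge r$ for some $n\in(2^{j-1},2^j]$. Then the orbit of $y$ visits $B_j$ at least $r$ times during $[1,2^j]$, and $h\le2^{j+1}$ at every such visit. So one of the following occurs.
\begin{enumerate}
\item Two of these visits are less than $4m_j$ apart in time.
\item One of these visits lies in a set $H_s$ with $j\in\cJ_s$.
\item There are $r$ visits, at least $4m_j$ apart, at each of which $h\le m_j$.
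\end{enumerate}

Define $i(j)$ by $2^{-i(j)-1}<\varrho_j\le2^{-i(j)}$. By Lemma \ref{Short}(c), the event (1) has measure $\lesssim\lambda_j^{r+2}+\lambda_j\zeta_{i(j)}(x)$. For each $i$, the numbers $\lambda_j$ with $i(j)=i$ are at most $1$ and are comparable to $2^{j-id}$, so their sum is $O(1)$. Thus the measures of (1) are summable in $j$.

The measures of (2) add up to at most
$$\sum_s\sum_{j\in\cJ_s}2^j\mu(B_j\cap H_s)\lesssim\sum_s\Lambda_sg_s(x),$$
which is finite by \eqref{Lam}, \eqref{GoodX} and H\"older's inequality. By Proposition \ref{Up}, the event (3) has measure $\lesssim\lambda_j^r$. Since $h(y)<\infty$ for a.e. $y$, the classical Borel Cantelli Lemma proves part (a) for hitting. \qed

\subsection{Convergent case. Recurrence.}\label{SSRec}
We keep the notation of \S\ref{SSHit}. Let $R_j$ be the set of points $y$ with $h(y)\le2^j$ which return to $B(y,\varrho_j)$ at least $r$ times during $[1,2^j]$, and at least once during $(2^{j-1},2^j]$.

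It suffices to show that $\sum_j\mu(R_j)<\infty$. Indeed, a.e. $y$ is non-periodic and has $h(y)<\infty$. Suppose that such a $y$ has $N^n_{\rho_n}(y,y)\ge r$ for infinitely many $n$. Let $k\le n$ be the last of the counted return times. Then $N^k_{\rho_k}(y,y)\ge r$ and $d(y,f^ky)<\rho_n\le\rho_k$. As $\rho_n\to0$, we have $k\to\infty$. So $y\in R_j$ for infinitely many $j$.

Let $V_j=V_j^+\cup V_j^-$, where
$$V_j^\pm=\{z:\ d(z,f^{\pm k}z)<4\varrho_j\text{ for some }2^{j-2}\le k\le2^j\}.$$
Fix $x$ and put $B=B(x,2\varrho_j)$. For $y\in R_j\cap B(x,\varrho_j)$, let $y_0=y,y_1,\dots,y_r$ be the successive images of $y$ under the first return map to $B$. They are reached by time $2^j$. Each $y_i$ lies in $V_j$, because its time is at distance at least $2^{j-2}$ either from $0$ or from the return time in $(2^{j-1},2^j]$.

The points $y_0,\dots,y_r$ satisfy one of the alternatives (1)--(3), with $r+1$ visits in (3). The first return map preserves $\mu|_B$. Together with Proposition \ref{Up}, this gives
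$$\mu(R_j\cap B(x,\varrho_j))\lesssim\mu(B\cap\{\tau_B\le4m_j\})+\sum_{s:\,j\in\cJ_s}\mu(B\cap H_s\cap V_j)+\varrho_j^d\lambda_j^r.$$
Integrating over $x$ with the help of \eqref{Av} and Lemma \ref{Short}(b), we get
$$\mu(R_j)\lesssim\lambda_j^r+j^{1-p'}+\sum_{s:\,j\in\cJ_s}\mu(H_s\cap V_j).$$
Each $\cJ_s$ is finite and $p'>2$. In view of \eqref{Lam}, part (a) for recurrence follows from the next lemma.

\begin{Lem}
For large $s$ we have $\sum_{j\in\cJ_s}\mu(H_s\cap V_j)\lesssim\mu(H_s)+\Lambda_s^{2r}$.
\end{Lem}

\begin{proof}
Fix a sign and a residue class modulo $3$. Let $a(z)$ be the number of $j\in\cJ_s$ in this class with $z\in V_j^\pm$. Since $a\le2r+\binom a{2r}$, it is enough to prove that
\begin{equation}\label{Lac}
\mu\left(H_s\cap V^\pm_{j_1}\cap\dots\cap V^\pm_{j_{2r}}\right)\lesssim\lambda_{j_1}\cdots\lambda_{j_{2r}}
\end{equation}
for elements $j_1<\dots<j_{2r}$ of $\cJ_s$ with $j_{i+1}-j_i\ge3$.

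Fix times $k_i\in[2^{j_i-2},2^{j_i}]$. Put $m_i'=2^{j_i-5}$, $k_0=0$ and $m_0'=m_1'$. Then $k_{i+1}-k_i\ge2(m'_i+m'_{i+1})$, and for $z\in H_s$ we have $h(f^{\pm k_i}z)\le2^s+k_i\le96m_i'$. Let $\varrho=\min_i\varrho_{j_i}$. Every $j\in\cJ_s$ satisfies $2^jj^{-2r}\le2^s$, so $j\le2s$ when $s$ is large. Since $m_i'\ge2^{s-6}$, it follows that $\varrho\ge e^{-\gamma m'_i}$ for all $i$.

If $z\in B(x,\varrho)$ and $d(z,f^{\pm k_i}z)<4\varrho_{j_i}$, then $f^{\pm k_i}z\in B(x,5\varrho_{j_i})$. Apply Proposition \ref{Up} to the times $\pm k_0,\dots,\pm k_{2r}$, arranged in increasing order. It gives
$$\mu\{z\in H_s\cap B(x,\varrho):\ d(z,f^{\pm k_i}z)<4\varrho_{j_i}\text{ for }1\le i\le2r\}\lesssim\varrho^d\prod_i\varrho_{j_i}^d.$$
Integrating over $x$ and summing over the $k_i$ we obtain \eqref{Lac}.
\end{proof}

\subsection{Divergent case.}\label{SSDiv}
Suppose that $\bS_r=\infty$. Let $b_j=\min\left((2^j\rho_{2^j}^d)^r,1\right)$, and now define
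$$\lambda_j^r=\frac{b_j}{b_1+\dots+b_j},\qquad\varrho_j^d=2^{-j}\lambda_j,\qquad T_j=\left\lfloor\frac{2^j}{r+1}\right\rfloor.$$
Then $\lambda_j\to0$ and $\varrho_j/\rho_{2^j}\to0$, while $\sum_j\lambda_j^r=\infty$ by the Abel--Dini theorem. From now on $j$ runs over the large indices with $\lambda_j\ge j^{-2}$. The series still diverges over these indices.

Let $X$ be the set of density points $x$ of $P_*$ for which $\zeta_i(x)\to0$. Then $\mu(X)\ge1-\beta$. By Lemma \ref{Short}(c), every $x\in X$ is $(\varrho_j,T_j)$-good for large $j$. We treat the two problems together by setting
$$\cD_j(a)=\begin{cases}\cD(x,a\varrho_j,T_j)&\text{for hitting, with a fixed }x\in X,\\ \{y:\ y\in\cD(y,a\varrho_j,T_j)\}&\text{for recurrence.}\end{cases}$$

It is enough to prove that
\begin{equation}\label{Pos}
\mu\Big(\limsup_j\cD_j(5)\Big)>0.
\end{equation}
Indeed, by ergodicity a.e. $y$ then has an iterate $f^ty$, $t\ge0$, in this set. For recurrence we get $d^{(r)}_{2^j}(y,y)<5L^t\varrho_j$ infinitely often. For hitting, note that the times involved in $\cD_j(5)$ are at most $2^j-T_j/3$. So for every $t'\ge0$ we get $d^{(r)}_{2^j}(f^{t'}x,y)<5L^{t'}\varrho_j$ infinitely often. Since $\varrho_j=o(\rho_{2^j})$ and $\bigcup_{t'\ge0}f^{t'}X$ has full measure, part (b) follows.

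Suppose that \eqref{Pos} fails. Then for some $j_0$ the set $Y=M\setminus\bigcup_{j\ge j_0}\cD_j(5)$ has measure at least $1-\beta$. For $j\geq j_0$ let
$$Z_j=\cD_j(4)\cap Y^{\exp(-\gamma T_j)}.$$
Every point within distance $\frac12L^{-2^j}\varrho_j$ of $\cD_j(4)$ belongs to $\cD_j(5)$. Hence for $y\in Z_j$
$$\tfrac12L^{-2^j}\varrho_j\le d(y,Y)<e^{-\gamma T_j},\qquad\text{so that}\qquad|\ln d(y,Y)|\asymp2^j.$$
Thus each point lies in a bounded number of the sets $Z_j$, and $\sum_j\mu(Z_j)<\infty$. We reach a contradiction by showing that $\mu(Z_j)\gtrsim\lambda_j^r$ for large $j$. The set $A=M\setminus(Y\cap P_{T_j})$ has measure at most $3\beta$.

For hitting, apply Proposition \ref{Low} to $S=M\setminus(A\cup U)$, which has measure at least $1/2$.

For recurrence, consider the points $x$ which are $(\varrho_j,T_j)$-good and satisfy $\mu(A\cap B(x,\varrho_j))\le\frac12\mu(B(x,\varrho_j))$. For large $j$ the first condition fails on a set of measure at most $2\beta$. By \eqref{Av} and Markov's inequality, the second one fails on a set whose measure is at most a geometric multiple of $\beta$. So, if $\beta$ is small, these points form a set of measure at least $1/2$. For each of them apply Proposition \ref{Low} to $S=B(x,\varrho_j)\setminus(A\cup U)$, which has measure $\gtrsim\varrho_j^d$. Since $e^{-\gamma T_j}\le\varrho_j$ and $B(x,2\varrho_j)\cap\cD(x,2\varrho_j,T_j)\subset\cD_j(4)$, we get
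$$\mu(Z_j\cap B(x,2\varrho_j))\gtrsim\lambda_j^r\varrho_j^d.$$
Integrating over $x$ gives $\mu(Z_j)\gtrsim\lambda_j^r$. This completes the proof of Theorem \ref{Main}. \qed

\subsection{Notes.} The reduction to dyadic scales follows \cite[Section 2]{DFL}. The second moment argument used there for the divergent case is not available here, because the orbits produced by Proposition \ref{Low} need not meet the Pesin set at the times required by Proposition \ref{Up}. The bounded overlap of the sets $Z_j$ replaces it. Maximal functions were used to select typical centers by Collet \cite{Co}. The passage from positive to full measure by ergodicity also appears in \cite{Liu}.

\section{Polynomial multiple mixing. Proof of Theorem \ref{ThPoly}.}\label{ScPoly}

\subsection{The upper bound.} Let $Q=40r$ and $\eta=1/(Q+4)$. Choose $p_0$ with $\eta p_0>6(2r+1)$. Then Lemma \ref{Short} holds with $p'\ge p_0/3\ge Q+4$. Approximating the indicators of balls from above and below by Lipschitz functions, we get for large $n$
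\begin{equation}\label{Prod}
\mu\Big(\bigcap_{i=1}^lf^{-k_i}B_i\Big)\asymp\prod_{i=1}^l\mu(B_i)
\end{equation}
whenever $l\le2r+1$, the times $k_i$ are $n^\eta$-separated, and the balls $B_i$ have radii at least $n^{-3/d}$.

Repeat \S\ref{SSHit} and \S\ref{SSRec} with $h\equiv0$, using \eqref{Prod} in place of Proposition \ref{Up}. Alternative (2) is now empty, and we obtain the conclusion of Theorem \ref{Main}(a) for the given $r$. This proves the inequality $\le$ in \eqref{ML}.

\subsection{Estimates on a fixed scale.} Let $n=2^j$, $m=\lceil n^\eta\rceil$, $\varrho_j^d=2^{-j}j^{-1/r}$ and $B=B(x,\varrho_j)$. Let $\mu_B$ be the normalized restriction of $\mu$ to $B$, and let $T_j$ be as in \S\ref{SSDiv}. Put
$$E_k=\{z\in B:\ f^tz\in B\text{ for some }k\le t\le m\}.$$
This set is empty for $k>m$. For $k\le m$, \eqref{Av} and Lemma \ref{Short}(a),(b) give
$$\int\mu_B(E_k)\,d\mu(x)\lesssim m/n+\max(k,j)^{1-p'}\lesssim\max(k,j)^{-Q-3}.$$
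By Markov's inequality, all $x$ outside a set of measure $O(j^{-2})$ satisfy
\begin{equation}\label{Reg}
\mu_B(E_k)\le\max(k,j)^{-Q}\quad\text{for all }k\ge1.
\end{equation}

\begin{Lem}\label{OneScale}
Let $j$ be large and let $x$ satisfy \eqref{Reg}. If $\Prob$ is $\mu$ or $\mu_B$, then $\Prob(\cD(x,\varrho_j,T_j))\gtrsim1/j$.
\end{Lem}

\begin{proof}
Let $s_1<\dots<s_N$ be the times in $[1,n]$ at which the orbit visits $B$. For every $i$ and every Borel $E\subset B$,
\begin{equation}\label{Ith}
\Prob(N\ge i,\ f^{s_i}y\in E)\lesssim\mu_B(E).
\end{equation}
For $\Prob=\mu$ the left side is at most $n\mu(E)$. For $\Prob=\mu_B$ we use that the first return map preserves $\mu_B$.

Let $a$ be a large integer and $b=\lceil a^{1/8}\rceil$. If $N\ge a$ and none of the first $a$ visits lies in $E_b$, then $s_{i+b}-s_i>m$ for $i\le a-b$. In that case there are $\gtrsim a^{7/8}$ visit times in $(m,n]$ which are $m$-separated. By \eqref{Prod}, the expected number of $m$-separated $2r$-tuples of visit times in $(m,n]$ is $O(1)$. Together with \eqref{Reg} and \eqref{Ith} this yields
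$$\Prob(N\ge a)\lesssim a^{1-Q/8}+a^{-7r/4}\lesssim a^{-7r/4},\qquad\text{and so}\qquad\EXP N^{3r/2}\lesssim1.$$
Let $G$ be the event that $s_{i+1}-s_i>m$ for all $i<N$. Then
$$\Prob(G^c)\lesssim j^4\mu_B(E_1)+\Prob(N\ge j^4)\lesssim j^{-4}.$$

Let $\Pi=\prod_{l=1}^r\sum_{k\in I}1_B\circ f^{lT_j+k}$, so that $\cD(x,\varrho_j,T_j)=\{\Pi>0\}$ and $\Pi\le N^r$. By \eqref{Prod}, $\EXP\Pi\asymp(n\varrho_j^d)^r=1/j$. By H\"older's inequality, $\EXP(\Pi1_{G^c})\lesssim j^{-4/3}$. Hence $\EXP(\Pi1_G)\gtrsim1/j$. Each term of $\Pi^2$ involves between $r$ and $2r$ distinct times, and it vanishes on $G$ unless these times are $m$-separated. So \eqref{Prod} gives $\EXP(\Pi^21_G)\lesssim\sum_{l=r}^{2r}(n\varrho_j^d)^l\lesssim1/j$. The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The lower bound.} Almost every $x$ satisfies \eqref{Reg} for all large $j$. Define $\cD_j=\cD_j(2)$ as in \S\ref{SSDiv}, with the present radii $\varrho_j$ and, for hitting, with such an $x$. Lemma \ref{OneScale} and \eqref{Prod} show that there is a constant $b_0$ such that for large $J$
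$$\mu(\cD_j)\asymp\frac1j,\qquad\mu(\cD_i\cap\cD_j)\lesssim\frac1{ij}\qquad(J\le i,j\le2J,\ \ j-i\ge b_0).$$
For recurrence, these bounds are obtained by also requiring that the orbit lies in $B(x,\varrho_j)$ at time $0$, and integrating over $x$ by \eqref{Av}.

Thus $\sum_{j=J}^{2J}1_{\cD_j}$ has mean $\gtrsim1$ and second moment $\lesssim1$. Therefore $\mu(\bigcup_{j\ge J}\cD_j)\gtrsim1$ for all large $J$, and $\limsup_j\cD_j$ has positive measure. By ergodicity, as after \eqref{Pos}, a.e. $y$ satisfies $d^{(r)}_{2^j}\le C(y)2^{-j/d}j^{-1/(rd)}$ for infinitely many $j$. This is the inequality $\ge$ in \eqref{ML}. \qed

\subsection{Notes.} The problem of weakening the exponential rate is raised in \cite[\S3.3]{DFL}, where that rate is needed for the condition $(M3)_r$ relating arbitrary pairs of scales. The moment method above is that of \cite{DFL}. It avoids $(M3)_r$ by comparing only scales $2^i<2^j$ with $j\le2i$, which is enough for \eqref{ML} but not for the full series test.

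\appendix
\section{Graph transforms. Proof of Lemma \ref{Vol}.}\label{App}

Fix a smooth function $\psi:\R^d\to[0,1]$ which equals $1$ on $\{|v|\le1\}$ and is supported in $\{|v|<2\}$. By a {\it graph} we mean the graph of a $C^1$ map $\varphi:\R^u\to\R^{d-u}$. Its {\it slope} is $\sup\|D\varphi\|$.

\subsection{Charts.} Let $q,z\in P$ with $d(q,z)\le R$, and let $H=\Psi_z^{-1}\Psi_q$. Since $C_y$ is continuous on the compact set $P$, we have $\sup_{|v|\le2R}\|D_vH-{\rm Id}\|\to0$ as $R\to0$, uniformly in $q,z$. Fix $R$ so small that
$$\tilde H(v)=H(0)+v+\psi(v/R)\left(H(v)-H(0)-v\right)$$
satisfies $\|D\tilde H-{\rm Id}\|\le1/4$ on $\R^d$. Then $\tilde H$ is a diffeomorphism which agrees with $H$ on $\{|v|\le R\}$. If $\Gamma$ is the graph defining $W$, then $\Gamma_0=\tilde H(\Gamma)$ is a graph of slope at most $(\frac12+\frac14)/(1-\frac14)=1$, and $\Psi_z^{-1}W\subset\Gamma_0$.

Choose $\xi\in(0,1/2)$ so small that
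$$e^{3\gamma}-\xi\ge e^{2\gamma},\qquad e^\gamma+\xi\le e^{2\gamma},\qquad e^\eps+2\xi\le e^\gamma,\qquad e^{-3\gamma}+2\xi\le e^{-\gamma}.$$
Put $z_s=f^sz$, $s^*=\min(s,T-s)$, $A_s=A^u_s\oplus A^c_s=A^u_{z_s}\oplus A^c_{z_s}$, and $R_s=\ell_0\theta_0e^{(\eps-\gamma)s^*}$. Since $z_0,z_T\in P$, we have $\ell(z_s)\le\ell_0e^{\eps s^*}$. Every allowed weight satisfies
\begin{equation}\label{W}
w_T=1,\qquad w_s\le e^{-\gamma s^*},\qquad\|A^c_s\|+2\xi\le w_{s+1}/w_s\le e^\gamma.
\end{equation}
The map $f_s=\Psi_{z_{s+1}}^{-1}f\Psi_{z_s}$ is defined on a ball of fixed radius, and $\|D_vf_s-A_s\|\lesssim\ell(z_{s+1})|v|^\alpha$ by \eqref{Pesin}. Hence
$$g_s(v)=A_sv+\psi(v/R_s)(f_s(v)-A_sv)$$
fixes $0$, agrees with $f_s$ on $\{|v|\le R_s\}$, and satisfies on all of $\R^d$
$$\|Dg_s-A_s\|\le\xi_s:=C\theta_0^\alpha e^{(2\eps-\alpha\gamma)s^*}=C\theta_0^\alpha e^{-8\eps s^*}.$$
Here $C$ does not depend on $\theta_0$ or $T$. Fix $\theta_0\le R/(10\ell_0)$ so small that $\sum_s\xi_s\le\xi$ for all $T$.

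\subsection{Proof of (a).} Suppose that $\Gamma_s$ is the graph of $\varphi_s$ and has slope $\sigma_s\le1$. The map $G_s(t)=g_s(t,\varphi_s(t))^u$ satisfies $\|DG_s-A_s^u\|\le\xi_s$. So it is a diffeomorphism of $\R^u$ which expands by at least $e^{2\gamma}$. Therefore $\Gamma_{s+1}=g_s(\Gamma_s)$ is a graph, of slope
$$\sigma_{s+1}\le e^{-2\gamma}(e^\eps\sigma_s+\xi)\le e^{-\gamma}\max(\sigma_s,1/2).$$
For $T\ge T_0:=\lceil1/\gamma\rceil$ we get $\sigma_T\le1/2$. Thus $W'=\Psi_{z'}(\Gamma_T\cap\{|v|<R\})$ is a leaf at $z'$.

Let $y\in W\cap B_T(z,\theta)$ and $v_s=\Psi_{z_s}^{-1}f^sy$. Then $|v_s|\le\ell(z_s)\theta w_s\le R_s$. Hence $v_{s+1}=g_s(v_s)$ and $v_s\in\Gamma_s$, and so $f^Ty\in W'\cap B(z',\theta)$. In the coordinates $v_0^u$ and $v_T^u$, the restriction of $f^T$ is $G_{T-1}\circ\dots\circ G_0$. Its Jacobian lies between $J(z)\prod_s(1-\xi_s)^u$ and $J(z)\prod_s(1+\xi_s)^u$. Since $z,z'\in P$, the Lebesgue measures in these coordinates are comparable to the volumes on the leaves. This proves (a).

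\subsection{Proof of (b).} Let $b_s=|\varphi_s(0)|$. For $v\in\Gamma_s$ we have $b_s\le2|v|$ and $|v|\le|v^u|+b_s$. In particular $b_0\le2\ell_0\delta w_0$. The point $v=g_s(0,\varphi_s(0))\in\Gamma_{s+1}$ has $|v^u|\le\xi b_s$ and $|v^c|\le(\|A_s^c\|+\xi)b_s$. Hence $b_{s+1}\le(\|A_s^c\|+2\xi)b_s$, and by \eqref{W}
$$b_s\le2\ell_0\delta w_s\le\vartheta w_s,\qquad\text{where }\vartheta=2\ell_0\theta/K=2\theta/5.$$
Taking $s=T$ gives $d(z',W')\le b_T\le K\delta$.

Now let $y'\in W'\cap B(z',\theta/K)$ and $v_T=\Psi_{z'}^{-1}y'$, so that $|v_T|\le\vartheta$. Define $v_s\in\Gamma_s$ by $g_s(v_s)=v_{s+1}$. Then
$$|v^u_{s+1}|\ge e^{3\gamma}|v_s^u|-\xi|v_s|\ge e^{2\gamma}|v^u_s|-\xi b_s.$$
If $|v^u_{s+1}|\le\vartheta w_{s+1}$, this and \eqref{W} give $|v_s^u|\le e^{-2\gamma}(e^\gamma+\xi)\vartheta w_s\le\vartheta w_s$. By backward induction, $|v_s|\le2\vartheta w_s<\theta w_s\le R_s$ for all $s$. Hence the points $\Psi_{z_s}v_s$ form an orbit of $f$, and $y=\Psi_zv_0$ lies in $B_T(z,\theta)$ and satisfies $f^Ty=y'$.

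It remains to check that $y\in W$. We have $d(y,q)\le2\theta_0$, so $v=\Psi_q^{-1}y$ satisfies $|v|<R$. Then $\tilde H(v)=v_0\in\tilde H(\Gamma)$, and thus $v\in\Gamma$.

\subsection{Proof of (c).} Apply (a) and (b) to the flat leaves $W_b$ at $z$. Only those with $|b|\le\ell_0\theta w_0$ meet $B_T(z,\theta)$, and (a) gives $|B_T(z,\theta)|_{W_b}\lesssim\theta^u/J(z)$. If $|b|\le\theta w_0/(2K^2)$, then (b) gives $d(z',W')\le\theta/(2K)$. In that case (a), (b) and \eqref{LeafLow} yield $|B_T(z,\theta)|_{W_b}\gtrsim\theta^u/J(z)$. Integration over $b$ proves (c). \qed

\end{document}
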